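\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage{cite}
\newcommand{\Reb}{\mathrm{Re}\,b_Z}
\newcommand{\Imb}{\mathrm{Im}\,b_Z}
\newcommand{\Rebt}{\mathrm{Re}\,\tilde b_Z}
\newcommand{\Imbt}{\mathrm{Im}\,\tilde b_Z}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\allowdisplaybreaks

\begin{center}
{\Large\bf\boldmath Improved limits on anomalous gauge-Higgs couplings using lepton momenta and tau spins in $ZH$ production at LHC}

\vskip 1cm
{\bf Abstract}
\end{center}

We study how accurately the anomalous $ZZH$ couplings can be measured from the polarization of the $Z$ in $pp\to ZH$. We first derive a ceiling on the information about the real CP-violating coupling that any analysis of electron or muon momenta can extract. We then show that the spin correlations in $Z\to\tau^+\tau^-$ go beyond it. For any $Z$ spin state, and any parameter that rotates its tensor polarization, a fully reconstructed pair of hadronically decaying taus carries at least $1.63$ times the Fisher information of an optimally analyzed electron or muon pair. With explicit event weights we obtain statistical $1\sigma$ limits of $6.4\times10^{-3}$, $3.7\times10^{-3}$ and $3.1\times10^{-3}$ on $\Imb$, $\Rebt$ and $\Imbt$ at 14 TeV with 1000 fb$^{-1}$, for an ideal detector. These are better by factors of $2.5$, $2.6$ and $4.3$ than the limits found from the $Z$ polarization asymmetries and the cross section.

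\section{Introduction}

The tensor structure of the coupling of the Higgs boson to two $Z$ bosons is a test of the Standard Model (SM) which the high luminosity phase of the Large Hadron Collider (LHC) will sharpen considerably. In associated $ZH$ production, most non-standard structures show up at first order through the spin of the $Z$. It is therefore important to know how much of this spin information the decay products reveal, and whether more can be recovered.

The process has been studied extensively. The density matrix of the $Z$ was analyzed in \cite{Nakamura}. Rao, Rindani and Sarmah \cite{RRS} used its eight polarization parameters to estimate limits on the real and imaginary parts of the couplings at the LHC, and polarized cross sections were considered for the CP-even couplings in \cite{RRSS}. The full lepton distribution has been exploited through matrix elements \cite{Anderson}, numerically computed Fisher information \cite{Brehmer} and angular moments \cite{Banerjee,Bera}. Classical and quantum Fisher information have been compared for tau pairs in \cite{Ai}, and for $e^+e^-\to ZH$ in \cite{Altomonte}. All these studies of $ZH$ production use the direction of the decay fermion as the analyzer of the $Z$ spin. Tau helicities were added at $e^+e^-$ colliders in \cite{Hagiwara,Biswal}.

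In this paper, we use the complete spin correlation of the tau pair, including its transverse part, as the analyzer. Our main result is Eqn.~(\ref{main}), which shows that it gives at least $1.63$ times the information per event of the best possible analysis of lepton momenta. The comparison thus covers matrix element and machine learning methods, and it holds at every energy and for any parton distributions. We also obtain the ceiling (\ref{ceiling}) on such analyses, and the improved limits of Table~\ref{limits}.

Some of our ingredients are well known. Optimal observables are due to \cite{OO}, and the two angular functions that we use for $\Rebt$ with electrons and muons are among the moments of \cite{Banerjee}. The transverse spin correlation in $Z\to\tau^+\tau^-$ was proposed and measured at LEP as a probe of the tau couplings \cite{Bernabeu}. To our knowledge it has not been used to constrain the $ZZH$ vertex, and the bounds (\ref{ceiling}) and (\ref{main}) are new.

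We adopt the vertex of \cite{RRS} for $Z^*_\mu(k_1)\to Z_\nu(k_2)H$,
\begin{equation}
\Gamma_{\mu\nu}=\frac{g\,m_Z}{\cos\theta_W}\left[a_Zg_{\mu\nu}+\frac{b_Z}{m_Z^2}(k_{1\nu}k_{2\mu}-g_{\mu\nu}\,k_1\!\cdot\!k_2)+\frac{\tilde b_Z}{m_Z^2}\epsilon_{\mu\nu\alpha\beta}k_1^\alpha k_2^\beta\right],
\end{equation}
with $a_Z=1$ and complex constants $b_Z$ and $\tilde b_Z$, of which the latter violates CP. Present LHC data bound the real parts at the level of several times $10^{-2}$; see the compilation in \cite{Altomonte}. As in \cite{RRS}, we work at tree level with massless fermions, and leave out backgrounds, efficiencies and the Higgs branching ratio.

\section{$Z$ Polarization and Event Weights}\label{sec2}

Let $r=\sqrt{\hat s}/m_Z$, $\gamma=E_Z/m_Z$ and $p=\sqrt{\gamma^2-1}$ in the partonic centre of mass frame. Apart from angular factors and a common normalization, the amplitudes for $Z$ helicity $\pm$ and $0$ are \cite{RRS}
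\begin{equation}
H_\pm=1-r(\gamma b_Z\pm ip\,\tilde b_Z),\qquad H_0=\gamma-rb_Z .
\end{equation}
We take the $z$ axis along the $Z$ momentum, and let $T$ be the $3\times3$ matrix with eigenvalues $H_\pm,H_0$ on the helicity states. Let $n=(s,0,c)$ be the direction of the beam along which the $ZH$ system moves in the laboratory, and $m=(s_*\cos\phi,s_*\sin\phi,c_*)$ the direction of the negative lepton in the $Z$ rest frame. Here $s,c$ and $s_*,c_*$ are the sines and cosines of the polar angles.

For a unit vector $n$ we define $\Pi_n=1-nn^T$ and $(\Sigma_n)_{jk}=-i\epsilon_{jkl}n_l$. In the Cartesian basis, the unnormalized density matrix of the $Z$ and the angular distribution are
\begin{equation}\label{dist}
\rho=TWT^\dagger,\qquad f=\Tr(\rho E),\qquad W=\Pi_n+P\,\Sigma_n,\qquad E=\Pi_m+\alpha\,\Sigma_m .
\end{equation}
The leptonic analyzing power is $\alpha=-0.1496$. The quantity $P$ is the mean spin of the virtual $Z$ along $n$. It includes the average over flavours and the dilution from the unknown quark direction, depends on $\hat s$ (and on the rapidity, if this is recorded), and satisfies $|P|\le0.94$.

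With $\kappa=P\alpha$, $\varepsilon=1-\kappa^2$, $S=s^2s_*^2$, $Y=\gamma ss_*$ and $\zeta=cc_*+\kappa$, the SM distribution is
\begin{equation}\label{fSM}
f=Y^2+\zeta^2+\varepsilon+2Y\zeta\cos\phi-S\sin^2\phi .
\end{equation}
A dot will denote the derivative with respect to a coupling at the SM point. Eqn.~(\ref{dist}) gives
\begin{align}
\Rebt:&\quad \dot f=-rp\,\partial_\phi f,\label{d1}\\
\Imb:&\quad \dot f=PD+\alpha D',\qquad D=2rp^2ss_*c_*\sin\phi,\label{d2}\\
\Imbt:&\quad \dot f=PD+\alpha D',\qquad D=2rp\{\gamma ss_*c_*\cos\phi+c(1+c_*^2)\},\label{d3}
\end{align}
where $D'$ is $D$ with $c\leftrightarrow c_*$.

The tensor polarization is contained in $R=\mathrm{Re}\,\rho$. In the SM,
\begin{equation}\label{R}
R=\begin{pmatrix}c^2&0&-\gamma sc\\0&1&0\\-\gamma sc&0&\gamma^2s^2\end{pmatrix}.
\end{equation}
For both couplings that are odd under naive time reversal, its derivative has the form
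\begin{equation}\label{Rdot}
\dot R=-rp\,(e_yd^T+d\,e_y^T),\qquad
d=\begin{cases}(s^2,0,\gamma sc)&\text{for }\Rebt,\\(0,0,Pps)&\text{for }\Imb.\end{cases}
\end{equation}

We write $\av{\cdot}$ for the uniform average over directions, and $[F]=\int F\,d\mu$, where $d\mu(\hat s)$ is the SM hadronic cross section for a $Z$ of helicity $+$. Since $\av W=\av E=2/3$, the number of events is $\frac94\mathcal LB\,[\av f]$, with $\mathcal L$ the integrated luminosity and $B$ the branching ratio to $e^+e^-$ and $\mu^+\mu^-$.

Consider the sum over events of a weight $w$. Its mean has slope $\frac94\mathcal LB[\langle w\dot f\rangle]$ in the coupling, and its SM variance is $\frac94\mathcal LB[\av{w^2f}]$. The $1\sigma$ limit is the standard deviation divided by the slope, as in \cite{RRS}. By the Cauchy--Schwarz inequality it is smallest for $w=\dot f/f$ \cite{OO}, when it equals $I^{-1/2}$, with
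\begin{equation}\label{info}
I=\frac94\mathcal LB\,[r^2p^2J],\qquad J=\frac1{r^2p^2}\av{\frac{\dot f^2}{f}} .
\end{equation}
$I$ is the Fisher information, so that no unbiased estimator does better. Any other weight gives a lower bound
\begin{equation}\label{var}
r^2p^2J\ \ge\ \langle w\dot f\rangle^2/\av{w^2f}.
\end{equation}
This bound is realized in the full sample by multiplying $w$ at each energy by $\langle w\dot f\rangle/\av{w^2f}$.

For any positive analyzer $E$ with $\av E=2/3$, the same inequality gives $\dot f^2/f\le4\,\Tr(\dot TW\dot T^\dagger E)$. Hence no measurement of the $Z$ spin can exceed the quantum bound
\begin{equation}\label{quantum}
I\le4\mathcal LB\,[\Tr\,\dot T\dot T^\dagger],
\end{equation}
which for $\tilde b_Z$ reads $J\le32/9$.

The SM distribution is invariant under the reflections $y\to-y$ and $z\to-z$. The derivatives with respect to $\Reb$, $\Imb$, $\Rebt$ and $\Imbt$ have the parities $(+,+)$, $(-,-)$, $(-,+)$ and $(+,-)$. Weights with these parities are uncorrelated, and at linear order each responds to one coupling only. The limits that we find therefore hold for all four couplings simultaneously.

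\section{Lepton Momenta as a Probe}\label{sec3}

We denote by $J_\ell$ the value of $J$ for electrons and muons. For $\Rebt$ its azimuthal integral can be done exactly. We use the Fej\'er--Riesz factorization of Eqn.~(\ref{fSM}), $f=|t_0+t_1e^{i\phi}+t_2e^{2i\phi}|^2$, where
\begin{gather}
t_{0,2}=\tfrac12\left(M\pm\sqrt{M^2-S}\right),\qquad t_1=Y\zeta/M,\nonumber\\
M=\tfrac12\left\{\sqrt{(Y+\zeta)^2+\varepsilon}+\sqrt{(Y-\zeta)^2+\varepsilon}\right\}.
\end{gather}
This follows by comparing coefficients, using $M^2+t_1^2=Y^2+\zeta^2+\varepsilon$. The triangle inequality gives $M^2\ge Y^2+\varepsilon>S$.

Since $0\le t_2<t_0$ and $|t_1|<t_0+t_2$, the polynomial $t_0+t_1\omega+t_2\omega^2$ has no zero for $|\omega|\le1$. Its logarithm can be expanded, giving
\begin{equation}
\ln f=2\ln t_0+\frac{2t_1}{t_0}\cos\phi+\left(\frac{2t_2}{t_0}-\frac{t_1^2}{t_0^2}\right)\cos2\phi+\dots
\end{equation}
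By partial integration, $J_\ell=-\langle\ln f\,\partial_\phi^2f\rangle$, and only the two harmonics shown contribute. With $\varrho=t_2/t_0$ we find
\begin{equation}\label{exact}
J_\ell=2\av{(1-\varrho)\,t_1^2+\varrho S}.
\end{equation}

To bound this, note that $t_1^2\le\zeta^2Y^2/(Y^2+\varepsilon)$, and that
\begin{equation}
\varrho=\frac{S}{(M+\sqrt{M^2-S})^2}\le\frac S{4M^2-3S}\le\frac S{(4\gamma^2-3)S+4\varepsilon}.
\end{equation}
Both $Y^2/(Y^2+\varepsilon)$ and the last expression are concave in $S$. The term $2\kappa cc_*$ in $\zeta^2$ averages to zero. We apply Jensen's inequality to the first function with the weight $c^2c_*^2$, for which the mean of $S$ is $4/25$, and to the second with the weight $S$, for which it is $16/25$. This gives the ceiling
\begin{equation}\label{ceiling}
J_\ell\le\frac29\left\{\frac{4\gamma^2}{4\gamma^2+25\varepsilon}+\frac{16}{16\gamma^2-12+25\varepsilon}\right\}+2\kappa^2<\frac29+2\kappa^2 ,
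\end{equation}
where the last step holds for all $\gamma\ge1$ when $|\kappa|\le0.15$.

The final constant cannot be lowered, because $\varrho\to0$ and $t_1\to\zeta$ in Eqn.~(\ref{exact}) as $\gamma\to\infty$. Thus the lepton momenta never give more than a fraction $(1+9\kappa^2)/16$ of the quantum bound (\ref{quantum}) on $\Rebt$, however they are analyzed.

\section{Tau Spins as a Probe}\label{sec4}

In an exclusive hadronic decay with known momenta, a tau of polarization $\vec\xi$ decays at a rate proportional to $1+h\cdot\vec\xi$, where the polarimeter vector $h$ has unit length \cite{Kuhn}. Let $h$ and $h'$ be these vectors for the $\tau^-$ and $\tau^+$, and let $m$ be the $\tau^-$ direction. We put $z=h\cdot m$ and $z'=h'\cdot m$, denote the parts transverse to $m$ by $h_\perp$ and $h'_\perp$, and let $\psi$ be the sum of their azimuths. Averages now include $h$ and $h'$.

The two helicity amplitudes of $Z\to\tau^+\tau^-$ select spin $\pm1$ along $m$, with squared couplings proportional to $1\pm\alpha$. The tau decays project the spins on $h$ and $h'$. The analyzer therefore has rank one, with diagonal entries $(1\pm\alpha)(1\pm z)(1\pm z')$ and off-diagonal entries whose phase is set by $\psi$. In Cartesian form it is \cite{Bernabeu}
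\begin{gather}
E=C_0\Pi_m+C_3\Sigma_m+\eta\,Q,\qquad \eta=\sqrt{1-\alpha^2},\label{Etau}\\
C_0=1+zz'+\alpha(z+z'),\qquad C_3=z+z'+\alpha(1+zz'),\nonumber\\
Q=h_\perp h_\perp'^{\,T}+h'_\perp h_\perp^T-(h_\perp\!\cdot h'_\perp)\,\Pi_m .\nonumber
\end{gather}
The matrix $Q$ measures the linear polarization of the $Z$ in the plane transverse to $m$, which neither momenta nor helicities do. The two reflections of Section~\ref{sec2} remain symmetries if they are also applied to $h$ and $h'$.

Let $J_\tau$ be the information for the analyzer (\ref{Etau}). Our main result is the following. \emph{Let $\rho$ be any $Z$ density matrix that depends on a parameter, and suppose that $\dot R$ has zero diagonal elements in some orthonormal eigenbasis of $R$. Then}
\begin{equation}\label{main}
J_\tau\ \ge\ 1.63\,J_\ell .
\end{equation}
By Eqns.~(\ref{R}) and (\ref{Rdot}), the hypothesis holds for $\Rebt$ and $\Imb$ at every production angle, energy and rapidity. Indeed $e_y$ is an eigenvector of $R$, and $d$ is orthogonal to it.

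For the proof we hold the production variables fixed and omit the common factor $1/r^2p^2$. We define $f_0=\Tr(R\,\Pi_m)$ and $f_3=\Tr(\rho\,\Sigma_m)$. We also define $\vec f=(R_{11}-R_{22},2R_{12})$ in an orthonormal basis of the plane transverse to $m$. The information in the direction $m$ alone, for an analyzing power $\nu$, is
\begin{equation}
J(\nu)=\av{(\dot f_0+\nu\dot f_3)^2/(f_0+\nu f_3)},\qquad J_\ell=J(\alpha).
\end{equation}
We shall use the fact that discarding data cannot increase the Fisher information.

We first isolate the transverse correlation, by discarding the sign of $m$ and the common sign of $z$ and $z'$. The distribution becomes
\begin{equation}
f_0\left\{1+zz'+\eta\,|h_\perp||h'_\perp|\,(v_1\cos\psi+v_2\sin\psi)\right\},\qquad \vec v=\vec f/f_0 .
\end{equation}
The braces are the normalized distribution of the spin variables at fixed $m$. The information is therefore $J(0)$ plus the average, with weight $f_0$, of the information in the braces. To bound the latter we pair $\psi$ with $\psi+\pi$ and use $1/(a+b)+1/(a-b)\ge2/a$. We also need
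\begin{equation}\label{series}
\av{\frac{|h_\perp|^2|h'_\perp|^2}{1+zz'}}=\sum_{j=0}^\infty\left(\frac1{2j+1}-\frac1{2j+3}\right)^2=\frac{\pi^2}4-2 ,
\end{equation}
which follows by expanding the denominator. The result is
\begin{equation}\label{step1}
J_\tau\ge J(0)+k\,\langle f_0|\dot{\vec v}\,|^2\rangle,\qquad k=\eta^2\left(\frac{\pi^2}8-1\right)=0.2284 .
\end{equation}

We next show that
\begin{equation}\label{three}
\langle f_0|\dot{\vec v}\,|^2\rangle\ge3J(0).
\end{equation}
Use the eigenbasis of $R$, with eigenvalues $\lambda_i\ge0$. Then $f_0=\sum_i\beta_im_i^2$, where $\beta_i=\Tr R-\lambda_i$. Both sides of Eqn.~(\ref{three}) are quadratic forms in the three off-diagonal elements of $\dot R$, and the reflections $m_i\to-m_i$ remove all cross terms. It is thus enough to take $\dot R=e_1e_2^T+e_2e_1^T$, for which $\dot f_0=-2m_1m_2$.

The determinant of a symmetric matrix restricted to the plane transverse to $m$ is $m^T\mathrm{adj}(\cdot)\,m$. Applied to $R+t\dot R$, this gives
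\begin{equation}
\tfrac14\left\{(f_0+t\dot f_0)^2-|\vec f+t\dot{\vec f}\,|^2\right\}=\Lambda-2t\lambda_3m_1m_2-t^2m_3^2,
\end{equation}
with $\Lambda=\lambda_2\lambda_3m_1^2+\lambda_1\lambda_3m_2^2+\lambda_1\lambda_2m_3^2$. Comparing powers of $t$,
\begin{equation}
|\vec f\,|^2=f_0^2-4\Lambda,\qquad \vec f\cdot\dot{\vec f}=\dot f_0(f_0-2\lambda_3),\qquad|\dot{\vec f}\,|^2=\dot f_0^2+4m_3^2 .
\end{equation}
Since $\lambda_3f_0-\Lambda\ge-\lambda_1\lambda_2m_3^2$, it follows that
\begin{equation}\label{point}
f_0|\dot{\vec v}\,|^2=\frac{4m_3^2}{f_0}+\frac{4\dot f_0^2(\lambda_3f_0-\Lambda)}{f_0^3}
\ge\frac{4m_3^2}{f_0}-\frac{16\lambda_1\lambda_2\,m_1^2m_2^2m_3^2}{f_0^3}.
\end{equation}

To average this, we write $m$ as the direction of a standard Gaussian vector and exponentiate the denominators. With $\mathcal D=\prod_i(1+t\beta_i)$,
\begin{align}
\av{\frac{m_3^2}{f_0}}&=\frac12\int_0^\infty\frac{(1+t\beta_1)(1+t\beta_2)}{\mathcal D^{3/2}}\,dt,\nonumber\\
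\av{\frac{m_1^2m_2^2}{f_0}}&=\frac16\int_0^\infty\frac{1+t\beta_3}{\mathcal D^{3/2}}\,dt,\qquad
\av{\frac{m_1^2m_2^2m_3^2}{f_0^3}}=\frac1{16}\int_0^\infty\frac{t^2\,dt}{\mathcal D^{3/2}} .
\end{align}
Now $J(0)=4\av{m_1^2m_2^2/f_0}$ and $\beta_1+\beta_2-\beta_3=2\lambda_3$, so that
\begin{equation}
\langle f_0|\dot{\vec v}\,|^2\rangle-3J(0)\ge\int_0^\infty\frac{4t\lambda_3+t^2(2\beta_1\beta_2-\lambda_1\lambda_2)}{\mathcal D^{3/2}}\,dt\ge0,
\end{equation}
because $\beta_1\ge\lambda_2$ and $\beta_2\ge\lambda_1$. This proves Eqn.~(\ref{three}), and hence $J_\tau\ge1.685\,J(0)$.

It remains to compare with $J(\alpha)$ in place of $J(0)$. The function $J(\nu)$ is even, by $m\to-m$. Polynomial division shows that the even part of its integrand is a constant plus a non-negative multiple of $1/(f_0^2-\nu^2f_3^2)$. (Where $f_3=0$ it is linear and non-decreasing in $\nu^2$.) So $J$ is a convex, non-decreasing function of $\nu^2$.

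If we now discard only $\psi$, a tau pair acts as a lepton pair with the known analyzing power $\nu=C_3/C_0$, distributed with weight $C_0$. We have $C_0^2-C_3^2=\eta^2|h_\perp|^2|h'_\perp|^2$. Moreover, the mean of $1/C_0$ over the common sign of $z$ and $z'$ is at most $1/\{\eta^2(1+zz')\}$, since $|z+z'|\le1+zz'$. Eqn.~(\ref{series}) then gives
\begin{equation}\label{nu0}
\av{C_0\nu^2}\ge\nu_0^2\equiv3-\frac{\pi^2}4=0.5326 ,
\end{equation}
and Jensen's inequality gives $J_\tau\ge\av{C_0J(\nu)}\ge J(\nu_0)$. With $\vartheta=\alpha^2/\nu_0^2=0.042$, convexity finally yields
\begin{equation}
J_\ell\le(1-\vartheta)J(0)+\vartheta J(\nu_0)\le\left(\frac{1-\vartheta}{1.685}+\vartheta\right)J_\tau<0.611\,J_\tau ,
\end{equation}
which is Eqn.~(\ref{main}).

For $\Rebt$, the analyzing power enters the distribution of $m$ only through its product with $P$. At $P=0$ the tau helicities used in \cite{Hagiwara,Biswal} therefore add nothing, and the whole gain comes from the transverse correlation.

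\section{Limits on the $ZZH$ Couplings}\label{sec5}

We now give explicit weights, and evaluate the limits that they provide at 14 TeV.

For $\Rebt$ we take
\begin{equation}\label{weight}
w=\Tr\{A(\Pi_m+\chi Q)\},\qquad A=-(e_yV^T+Ve_y^T),\qquad V=(V_1s^2,0,V_2sc),
\end{equation}
with $\chi=0$ for electrons and muons and $\chi=1$ for taus. The coefficients $V_1$ and $V_2$ depend only on the energy. Put $U_2=\Tr A^2\,\Tr R$ and $U_3=\Tr(A^2R)$. For the traceless matrix $A$ and any symmetric $A'$, the decay averages that we need are
\begin{gather}
\av{(m^T\!Am)(m^T\!A'm)}=\tfrac2{15}\Tr AA',\qquad\av{(m^T\!Am)^2(m^T\!Rm)}=\tfrac1{105}(2U_2+8U_3),\nonumber\\
\av{\Tr AQ\;\Tr A'Q}_{h,h'}=\tfrac29\{2\,\Tr(A\Pi_mA'\Pi_m)-\Tr A\Pi_m\,\Tr A'\Pi_m\}.
\end{gather}
The last average is unchanged by an extra factor $C_0$. Odd powers of $Q$, and the terms with $\Sigma_m$, average to zero. At fixed production angle we obtain
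\begin{align}
\langle w\dot f\rangle&=\tfrac2{15}\left(1+\tfrac43\chi\eta\right)\Tr A\dot R,\\
105\av{w^2f}&=\left(12+\tfrac{80}9\chi^2-\tfrac{64}9\chi\eta\right)U_2+\left(-8+\tfrac{32}3\chi^2+\tfrac{64}3\chi\eta\right)U_3 .
\end{align}
For taus the last expression is at most $14U_2+24U_3$. The averages over the production angle are
\begin{align}
\langle\Tr A\dot R\rangle&=\tfrac4{15}rp\,(4V_1+\gamma V_2),\nonumber\\
105\av{U_2}&=(128+96\gamma^2)V_1^2+(40+16\gamma^2)V_2^2,\\
105\av{U_3}&=56V_1^2+14V_2^2+8(V_1-\gamma V_2)^2 .\nonumber
\end{align}
Maximizing the ratio (\ref{var}) over $V_1/V_2$ gives, for every $P$,
\begin{align}
J_\ell&\ge\frac{196}{225}\,\frac{9\gamma^4+20\gamma^2+46}{72\gamma^4+269\gamma^2+184}\ge\frac{196}{2025},\label{floorl}\\
J_\tau&\ge0.3344\,\frac{21\gamma^4+180\gamma^2+224}{39\gamma^4+178\gamma^2+208}\ge0.180+\frac{0.718}{\gamma^2+3.7}.\label{floort}
\end{align}
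In each line the second step is a quadratic inequality in $\gamma^2\ge1$. Table~\ref{bounds} compares these bounds with the ceiling (\ref{ceiling}). At the lower energies the guaranteed gain from the tau spins is more than a factor of two.

\begin{table}[h]
\centering
\begin{tabular}{|c|c|c|c|c|}
\hline
$\gamma^2$&$\sqrt{\hat s}$ (GeV)&$J_\ell$ at least&$J_\ell$ at most&$J_\tau$ at least\\
\hline
1&216&0.124&0.154&0.334\\
2&284&0.105&0.133&0.310\\
4&384&0.097&0.133&0.277\\
9&560&0.098&0.154&0.238\\
\hline
\end{tabular}
\caption{Bounds on the information about $\Rebt$. The upper bound is shown for $\kappa=0$, and the lower bounds hold for any $P$.}
\label{bounds}
\end{table}

For $\Imb$ and $\Imbt$ we take $w=PD+\alpha D'$, from Eqns.~(\ref{d2}) and (\ref{d3}). Under $n\to-n$ and $m\to-m$, the functions $D$, $D'$, $f_0$ and $f_3$ have parities $(-,+)$, $(+,-)$, $(+,+)$ and $(-,-)$. Positivity gives $|f_3|\le|P|f_0$. Hence
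\begin{equation}
\langle w\dot f\rangle=(P^2+\alpha^2)\av{D^2},\qquad\av{w^2f}\le(P^2+\alpha^2+2\kappa^2)\av{D^2f_0}.
\end{equation}
For taus we do not use the quark direction, and take $w=\nu D'$. With Eqn.~(\ref{nu0}) we find
\begin{equation}\label{imag}
J_\ell\ge\frac{P^2+\alpha^2}{1+2\alpha^2}\,j,\qquad J_\tau\ge\nu_0^2\,j,\qquad j=\frac{\av{D^2}^2}{r^2p^2\av{D^2f_0}} .
\end{equation}
The averages are integrals of polynomials, and give
\begin{align}
\Imb:&\quad j=\frac7{18}\,\frac{p^2}{\gamma^2+13/8},\label{j1}\\
\Imbt:&\quad j=\frac7{18}\,\frac{(\gamma^2+14)^2}{\gamma^4+89\gamma^2/8+36}\ge\frac7{18}\,\frac{\gamma^2+20.4}{\gamma^2+3.6}.\label{j2}
\end{align}

The integrals over parton distributions can be bounded without a new numerical calculation. Ref.~\cite{RRS} lists the integrated density matrix at 14 TeV, for MMHT2014 distributions, as a polynomial in the couplings. Its diagonal elements are $[|H_\pm|^2]$ and $[|H_0|^2]$. By Eqn.~(\ref{dist}), its $(\pm,0)$ elements are $(3\pi/8\sqrt2)[PH_\pm H_0^*]$, up to a sign convention. Reading off the coefficients we have, in fb,
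\begin{gather}
[1]=161.95,\quad[\gamma^2]=341.976,\quad[r\gamma]=747.81,\quad[rp]=518.49,\nonumber\\
[r^2]=1637.98,\quad[r^2\gamma^2]=5391.21,\quad[r^2p^2]=3753.23,\label{moments}
\end{gather}
and, up to a common sign,
\begin{gather}
[P\gamma]=71.533,\quad[Pr(\gamma^2+1)]=569.55,\quad[Prp^2]=253.55,\nonumber\\
[Pr^2\gamma]=886.00,\quad[Pr^2p]=670.0 .\label{Pmoments}
\end{gather}
With $B=0.067294$ \cite{RRS} and $\mathcal L=1000$ fb$^{-1}$, the prefactor in Eqn.~(\ref{info}) is $151.41$ fb$^{-1}$. All moments below are in fb.

The Cauchy--Schwarz inequality gives $[r^2p^2/(\gamma^2+a)]\ge[rp]^2/[\gamma^2+a]$, which is $285.6$ for $a=3.7$ and $290.6$ for $a=3.6$. For $\Rebt$, Eqns.~(\ref{floorl}) and (\ref{floort}) then imply
\begin{equation}\label{n1}
[r^2p^2J_\ell]\ge363,\qquad[r^2p^2J_\tau]\ge880 .
\end{equation}

For $\Imbt$, Eqn.~(\ref{j2}) gives $[r^2p^2j]\ge3358$ in the same way. For the term with $P^2$ we use $[P^2r^2p^2j]\ge[Pr^2p]^2/[r^2/j]$. The function $(\gamma^2+3.6)/(\gamma^2+20.4)$ is concave in $\gamma^2$, and the mean of $\gamma^2$ with weight $r^2d\mu$ is $3.2914$. Jensen's inequality thus gives $[r^2/j]\le\frac{18}7\times476.5$, and $[P^2r^2p^2j]\ge366$. By Eqn.~(\ref{imag}),
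\begin{equation}\label{n2}
[r^2p^2J_\ell]\ge422,\qquad[r^2p^2J_\tau]\ge1788 .
\end{equation}

For $\Imb$ it pays to use the position of the threshold. Let $X=r^2$, $\Delta=m_H^2/m_Z^2-1$ and $X_\pm=(m_H/m_Z\pm1)^2$, so that
\begin{equation}\label{kin}
2r\gamma=X-\Delta,\qquad4Xp^2=(X-X_+)(X-X_-).
\end{equation}
The moments (\ref{moments}) correspond to $\Delta=0.87904$, $X_+=5.6206$ and $X_-=0.1375$. With $u=X-X_+\ge0$, Eqn.~(\ref{j1}) becomes
\begin{equation}
r^2p^2j=\frac7{72}\,\frac{u^2(X-X_-)^2}{X^2+4.742X+0.773}\ge\frac7{72}\,\frac{u^2}{1+5.42/X}.
\end{equation}
On clearing denominators, the last step follows from $0.403X>2.245$, which is true for $X\ge X_+$.

Eqns.~(\ref{moments}), (\ref{Pmoments}) and (\ref{kin}) give $[X^2]=24319.4$, $[1/X]=18.952$, $[Pr]=158.00$, $[Pr^3]=1910.9$ and $[P/r]=16.99$. From these,
\begin{gather}
[u]=727.7,\quad[u/X]=55.43,\quad[u^2/X]=416.2,\nonumber\\
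[u^2]=11023,\quad[Pu^2/r]=671.5 .
\end{gather}
We also have $[u^2/X^2]=[u/X]-X_+[u/X^2]\le31.7$, because $[u/X^2]\ge[u/X]^2/[u]$. The Cauchy--Schwarz inequality now yields
\begin{align}
[r^2p^2j]&\ge\frac7{72}\,\frac{[u^2]^2}{[u^2]+5.42\,[u^2/X]}\ge889,\nonumber\\
[P^2r^2p^2j]&\ge\frac7{72}\,\frac{[Pu^2/r]^2}{[u^2/X]+5.42\,[u^2/X^2]}\ge74.5,
\end{align}
and therefore
\begin{equation}\label{n3}
[r^2p^2J_\ell]\ge90.3,\qquad[r^2p^2J_\tau]\ge473 .
\end{equation}

We keep only those tau pairs in which both taus decay to $\pi\nu$, $2\pi\nu$ or $3\pi\nu$. These modes have a combined branching ratio of $0.545$ \cite{PDG}. The sample is thus $\frac12(0.545)^2\simeq0.148$ of the electron and muon sample, and $J=J_\ell+0.148\,J_\tau$ for the combination. Eqns.~(\ref{n1}), (\ref{n2}) and (\ref{n3}) give the limits in Table~\ref{limits}.

\begin{table}[h]
\centering
\begin{tabular}{|c|c|c|c|}
\hline
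Coupling&Best limit of \cite{RRS}&Weights, $e,\mu$&Weights, $e,\mu$ and $\tau$ spins\\
\hline
$\Reb$&0.70&0.70&0.66\\
$\Imb$&15.9&8.56&6.43\\
$\Rebt$&9.54&4.27&3.67\\
$\Imbt$&13.3&3.96&3.11\\
\hline
\end{tabular}
\caption{$1\sigma$ limits, in units of $10^{-3}$, at 14 TeV with 1000 fb$^{-1}$. In the last three rows our entries are upper bounds on the errors of the optimal weights. For $\Reb$ the total rate is used throughout.}
\label{limits}
\end{table}

We see that the three limits which rely on the $Z$ polarization improve by factors of $1.9$, $2.2$ and $3.4$ with exactly the events used in \cite{RRS}. With the tau pairs the factors are $2.5$, $2.6$ and $4.3$, equivalent to between 6 and 18 times the luminosity. A sample $14.8\%$ larger would by itself improve a limit by only $7\%$.

The upper bounds show how much room is left with electrons and muons. Eqn.~(\ref{ceiling}) with $|\kappa|\le0.141$ implies that no analysis of their momenta can bring the limit on $\Rebt$ below $2.5\times10^{-3}$. Eqn.~(\ref{quantum}) implies that no measurement on the same $Z$ bosons can bring the limit on $\Reb$ below $0.54\times10^{-3}$. This is why we have not tried to improve on the total rate for that coupling.

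\section{Conclusions and discussion}

We have bounded the information on the anomalous $ZZH$ couplings that is carried by the decay products of the $Z$. For $\Rebt$, the lepton momenta give at most a fraction $(1+9\kappa^2)/16$ of the quantum bound, and simple weights already come close to their ceiling at the energies where most events lie. Substantially more information per event requires a better analyzer. The spins of a tau pair provide one, and raise the information on $\Rebt$ and $\Imb$ by a factor of at least $1.63$ over any analysis of momenta. This inequality does not refer to the production mechanism, and applies equally at $e^+e^-$ colliders.

The numerical limits are at tree level, and take the published coefficients of \cite{RRS} as input. Eqn.~(\ref{main}) itself survives QCD corrections of the Drell--Yan type to all orders. These corrections change only the matrix $W$. After integration over the azimuth of the $Z$ about the beam axis, $W$ is a combination of $\Pi_n$, $nn^T$ and $\Sigma_n$. The vector $e_y$ is then still an eigenvector of $R$, and $\dot R$ keeps the form (\ref{Rdot}) with some $d$ orthogonal to $e_y$. Gluon fusion has not been included.

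Our limits are statistical and idealized, and should not be compared directly with projections that include backgrounds and cuts, such as \cite{Banerjee}. For taus we have also assumed that the tau momenta and polarimeter vectors are reconstructed, which is demanding at the LHC. A smearing of $\psi$ that reduces the transverse correlation by some factor reduces $k$ in Eqn.~(\ref{step1}) by the square of that factor. On the other hand, we have not used the rapidity dependence of $P$, the quark direction in tau events, or the other tau decay modes, all of which add information. We have not carried out a detector simulation, which would be needed to find how much of the gain can be realized in an experiment.

\end{document}
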